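\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\so}{{\mathcal S_0}}
\newcommand{\Om}{\varOmega}
\newcommand{\Ga}{\varGamma}
\newcommand{\La}{\varLambda}
\newcommand{\Ph}{\varPhi}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\spd}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\medskip\emph{#1}}
\DeclareMathOperator{\graph}{graph}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Short existence proofs]{Short existence proofs for closed hypersurfaces of prescribed curvature between barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gerhardt's theorem on closed convex hypersurfaces whose curvature is a prescribed function of position and normal, in a Riemannian manifold with sectional curvatures of arbitrary sign. The solution is the monotone limit of a flow which moves the upper barrier vertically. No homotopy and no topological argument is needed.

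Independently, we deduce his general existence theorem, in which the a priori estimates are a hypothesis, from a comparison lemma and Schauder's fixed point theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{cg:general} Gerhardt solved the equation
\begin{equation}\label{E:main}
F_{|_M}=f(x,\nu)
\end{equation}
for a closed hypersurface $M$ lying between two barriers in a manifold $N$. He proved that a priori estimates imply existence, \cite[Theorem 3.3]{cg:general}, and applied this to curvature functions of class $(K^*)$, \cite[Theorem 1.1]{cg:general}. His proof builds an auxiliary equation from a tubular neighbourhood of the upper barrier, shows that its solution is unique and non-degenerate, and continues this solution by means of the Sard--Smale theorem and the classification of $1$-manifolds. The customary alternative for the last step is the degree theory of Li \cite{li}, as used for instance in \cite{lo}.

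Curvature flows had led to a solution when $K_N\le0$, see \cite{cg:closed} and \cite[Theorem 3.8.1]{cg:cp}, and when $f$ does not depend on $\nu$, see \cite{cg:est}. For later flow results in space forms we refer to \cite{bis}. In the general case a flow was regarded in \cite{cg:general} as unavailable. We shall see that there is one.

Let $\Om\subset N=N^{n+1}$ be open and precompact, and let $\bar\Om$ be covered by a Gaussian coordinate system over a closed connected hypersurface $\so$, such that
\begin{equation}\label{E:setting}
d\bar s^2=e^{2\psi}\{(dx^0)^2+\sigma_{ij}(x^0,x)dx^idx^j\},\qquad
\Om=\{u_1(x)<x^0<u_2(x)\}.
\end{equation}
Here $u_1<u_2$ belong to $C^{6,\al}(\so)$, $0<\al<1$. The system is \emph{normal} if $\psi=0$. Graphs over $\so$ are oriented by $\nu^0>0$, and the Gaussian formula reads $x_{ij}=-h_{ij}\nu$. A graph is \emph{admissible} at a point if its principal curvatures $\ka_i$ lie in the cone on which $F$ is defined. The hypersurfaces $M_i=\graph u_i$ are \emph{barriers} for $(F,f)$ if $M_2$ is admissible and satisfies $F\ge f$, while $F\le f$ at the admissible points of $M_1$, if there are any. They are \emph{strict} barriers if both inequalities are strict.

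Let $\Ga_+$ be the positive cone. A symmetric function $F\in C^{2,\al}(\Ga_+)\cap C^0(\bar\Ga_+)$ is of class $(K^*)$, see \cite[Section 1]{cg:lorentz}, if it is homogeneous of some degree $d_0>0$, vanishes on $\partial\Ga_+$, has positive partial derivatives, and if $\Ph=\log F$ satisfies
\begin{equation}\label{E:K}
\Ph^{ij,kl}\xi_{ij}\xi_{kl}\le-\Ph^{ik}\tilde h^{jl}\xi_{ij}\xi_{kl},\qquad
\Ph^{ij}h_{ik}h^k_j\ge\epsilon_0H
\end{equation}
for some $\epsilon_0>0$ and all symmetric $(\xi_{ij})$. The upper indices of $\Ph$ denote derivatives with respect to $h_{ij}$, $(\tilde h^{ij})$ is the inverse of $(h_{ij})$, and $H=\sum_i\ka_i$.

\begin{thm}[{\cite[Theorem 1.1]{cg:general}}]\label{T:main}
Let $N$ be Riemannian and let $\Om$ be as in \eqref{E:setting} with $\psi=0$. Let $F\in(K^*)$ be of class $C^{5,\al}(\Ga_+)$ and $0<f\in C^5(T(\bar\Om))$. Assume that $M_1$, $M_2$ are barriers for $(F,f)$ and that there is a strictly convex function $\chi\in C^2(\bar\Om)$. Then \eqref{E:main} has a strictly convex solution $M=\graph u\subset\bar\Om$ with $u\in C^{6,\al}(\so)$.
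\end{thm}

In Section~\ref{S:flow} we obtain $u$ as the limit of the flow
\begin{equation}\label{E:flow}
\frac{\partial u}{\partial t}=-s,\qquad s=\log F-\log f,\qquad u(0)=u_2.
\end{equation}
For the usual flow $\dot x=-s\nu$, the evolution equation of the largest principal curvature $\ka$ contains the term $s\ka^2$. This may be of order $\ka^2\log\ka$, which is more than \eqref{E:K} can absorb. The normal speed of \eqref{E:flow} is instead $\theta s$, where $\theta=\spd{\partial/\partial x^0}{\nu}$, and the Hessian of $\theta$ cancels the offending term. The curvature estimate, which the earlier proof also needs, then yields existence directly. Nor do the barriers have to be made strict.

Non-parametric logarithmic flows have been used for boundary value problems in Euclidean domains by Schn\"urer and Smoczyk \cite{ss}. The gradient bound for convex graphs is Gerhardt's, see \cite[Chapter 2.7]{cg:cp}, and our test function is a variant of the one in \cite[Section 4]{cg:general}. Both estimates will be proved in full.

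Sections~\ref{S:comp} and~\ref{S:ex} treat the general existence theorem. Its hypothesis concerns only stationary solutions, so we use a fixed point there. We keep Gerhardt's idea of a right-hand side that decreases steeply in $x^0$. We combine it with the addition of a large multiple of $u$ to both sides, familiar from semilinear equations \cite{sat}, and with the cut-off device from the elementary proof of the Leray--Schauder principle \cite{gd}. Tubular neighbourhoods, eigenvalue comparisons, Fredholm indices, regular values and degrees do not appear. The proof of Theorem~\ref{T:main} takes from these two sections only the notation and the elementary inequality \eqref{E:mono}.

\section{The comparison lemma}\label{S:comp}

Let $\Ga\supset\Ga_+$ be an open, convex, symmetric cone. Let $F\in C^5(\Ga)\cap C^0(\bar\Ga)$ be symmetric, with $\partial F/\partial\ka_i>0$ in $\Ga$ and $F=0$ on $\partial\Ga$. We extend $F$ by zero outside $\Ga$. Since $\Ga+\bar\Ga_+\subset\Ga$, the extension is continuous and non-decreasing in each $\ka_i$.

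Denote by $D$ the covariant derivative of a fixed metric on $\so$. For $\graph u$ we have
\begin{equation}\label{E:graph}
g_{ij}=e^{2\psi}\{u_iu_j+\sigma_{ij}\},\qquad
h_{ij}=e^{\psi}v^{-1}\{-D_{ij}u+B_{ij}(x,u,Du)\},
\end{equation}
where $v^2=1+\sigma^{ij}u_iu_j$ and $B_{ij}$ is smooth. Thus $F$ becomes a continuous function of the $2$-jets $(x,z,p,r)$ with $(z,x)\in\bar\Om$, and
\begin{equation}\label{E:mono}
r\le r'\quad\Longrightarrow\quad F(x,z,p,r)\ge F(x,z,p,r').
\end{equation}
On the relatively open set of admissible jets it is of class $C^5$, and $-F_r$ is positive definite. We write
\[
F[u]=F(x,u,Du,D^2u),\qquad P_\la u=F[u]+\la u,
\]
and $f[u]$ for the values of $f$ on $\graph u$. For positive $f$ the barrier inequalities become $F[u_1]\le f[u_1]$ and $F[u_2]\ge f[u_2]$ on all of $\so$.

For every compact set $J$ of admissible jets there is a constant $c_J$ such that
\begin{equation}\label{E:lip}
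|F(x,z',p,r)-F(x,z,p,r)|\le c_J|z'-z|
\end{equation}
whenever $(x,z,p,r)\in J$ and $(z',x)\in\bar\Om$. For small $|z'-z|$ this holds because $F$ is $C^1$ near $J$, and otherwise because the left-hand side is bounded.

\begin{lem}\label{L:comp}
Let $\la>c_J$, let $u,\tilde u\in C^2(\so)$ have graphs in $\bar\Om$, and let the jets of $\tilde u$ lie in $J$. If $P_\la u=P_\la\tilde u$, then $u=\tilde u$.
\end{lem}

\begin{proof}
At a positive maximum of $u-\tilde u$, \eqref{E:mono} and \eqref{E:lip} would give
\[
F[u]\ge F(x,u,D\tilde u,D^2\tilde u)\ge F[\tilde u]-c_J(u-\tilde u),
\]
hence $P_\la u>P_\la\tilde u$. At a negative minimum all these inequalities are reversed.
\end{proof}

\section{The existence theorem}\label{S:ex}

We now prove \cite[Theorem 3.3]{cg:general}. Strictness of the barriers is a standing assumption there, see \cite[Remark 2.1]{cg:general}. The a priori estimates are assumed there for all right-hand sides with the structural properties of $f$. We need them only along segments.

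\begin{thm}\label{T:ex}
Let $N$ be Riemannian, $\Om$ as in \eqref{E:setting}, and $F$ as in Section~\textup{\ref{S:comp}} and concave in $\Ga$. Let $0<f\in C^5(T(\bar\Om))$, and let the $M_i$ be strict barriers for $(F,f)$. Suppose that for each $f_0$ with the same properties as $f$ there is a constant $c$ such that all admissible graphs in $\Om$ solving
\begin{equation}\label{E:hom}
F[u]=f_t[u],\qquad f_t=tf+(1-t)f_0,\qquad 0\le t\le1,
\end{equation}
satisfy $|Du|\le c$ and $\ka_i\le c$. Then \eqref{E:main} has an admissible solution $M=\graph u\subset\Om$ of class $C^{6,\al}$.
\end{thm}

We use the standard regularity theory for an elliptic equation that is concave in $D^2u$ and of class $C^5$, see \cite[Theorem 17.14, Lemma 17.16 and Chapter 6]{gt}. Admissible $C^2$ solutions are of class $C^{6,\al}$, and solutions whose jets lie in a fixed compact set of admissible jets are uniformly bounded in $C^3$.

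\begin{proof}
\emph{The choice of $f_0$.} Let $J_0$ be a compact relative neighbourhood of the jets of $u_2$, consisting of admissible jets. Fix $\la>c_{J_0}$ so large that $P_\la u_1<P_\la u_2$. For small $\epsilon>0$ the function $u_0=u_2-\epsilon$ has its jets in the interior of $J_0$ and satisfies
\begin{equation}\label{E:u0}
u_1<u_0<u_2,\qquad \max(P_\la u_1,\la u_2)<P_\la u_0<P_\la u_2.
\end{equation}
The last inequality follows from \eqref{E:lip}, and the one before it from continuity and $F[u_2]>0$. These conditions are open in $C^2$, so we may replace $u_0$ by a smooth function. Put
\begin{equation}\label{E:neg}
f_t=P_{\la-t}u_0-(\la-t)x^0,\qquad t\le0.
\end{equation}
By \eqref{E:u0}, $f_0$ is positive in $\bar\Om$ and the $M_i$ are strict barriers for $(F,f_0)$. Together with \eqref{E:hom} this defines $f_t$ for all $t\le1$. For $t\le0$ the equation $F[u]=f_t[u]$ says $P_{\la-t}u=P_{\la-t}u_0$, so its only solution is $u_0$ by Lemma~\ref{L:comp}.

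\step{Compactness.} Let $Z\subset C^{2,\al}(\so)$ be the set of admissible $u$, $u_1<u<u_2$, which solve $F[u]=f_t[u]$ for some $t\le1$. We have just seen that $u_0\in Z$ and that $t$ can always be taken in $[0,1]$. On $Z$ the $\ka_i$ are therefore bounded above, and $F$ has a positive lower bound. Concavity and symmetry give $F\le c_1+c_2H$ in $\Ga$ with $c_2>0$, so the $\ka_i$ are bounded below as well. Hence they stay in a compact subset of $\Ga$. Since $|Du|\le c$, it follows that $Z$ is bounded in $C^3$.

A limit $u$ of elements of $Z$ is an admissible solution of \eqref{E:hom} for some $t$. It touches neither barrier, for at a point of contact \eqref{E:mono} would give $F[u]\ge F[u_2]>f_t[u]$ or $F[u]\le F[u_1]<f_t[u]$. Thus $Z$ is compact.

\step{The fixed point.} Choose an open neighbourhood $V$ of $Z$ in $C^{2,\al}(\so)$ whose elements have their graphs in $\Om$ and their jets in one compact set $J$ of admissible jets. Fix $\La>\max(\la,c_J)$ and let $P=P_\La$. By Lemma~\ref{L:comp}, $P$ is injective on $V$. Its derivative
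\[
F_{r_{ij}}D_{ij}+F_{p_i}D_i+(F_z+\La)\colon C^{2,\al}(\so)\to C^{0,\al}(\so)
\]
is an isomorphism, because $-F_r>0$ and $F_z+\La>0$. Hence $P$ is a homeomorphism of $V$ onto an open set $U\subset C^{0,\al}(\so)$.

For $y\in C^{0,\al}(\so)$ let
\[
\tau(y)=\max\{\la-\La,\ 1-k\dist(y,P(Z))\}.
\]
As $P(Z)\subset U$ is compact, we can take $k$ so large that $\tau=\la-\La$ in a neighbourhood of the complement of $U$. Define
\[
Ty=\begin{cases}
f_{\tau(y)}[u]+\La u,& y=Pu,\ u\in V,\\
Pu_0,& y\notin U.
\end{cases}
\]
Where $\tau=\la-\La$, the first expression equals $Pu_0$ by \eqref{E:neg}. So $T$ is a continuous map of $C^{0,\al}(\so)$ into itself. Its range is bounded in $C^1$ and therefore precompact. By Schauder's theorem \cite[Corollary 11.2]{gt} such a map has a fixed point $y$.

Since $Pu_0\in U$, we must have $y\in U$, say $y=Pu$. The equation $y=Ty$ then reads $F[u]=f_{\tau(y)}[u]$. Thus $u\in Z$, which forces $\tau(y)=1$.
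\end{proof}

\begin{rem}
Barriers that are not strict become strict when $f$ is multiplied by $e^{\epsilon(u_1+u_2-2x^0)}$. If the estimates are uniform as $\epsilon\downarrow0$, a subsequence of the solutions converges to a solution in $\bar\Om$.
\end{rem}

\begin{rem}
The Lorentzian variant indicated in \cite[Remark 3.1]{cg:general}, in which the gradient bound means uniform spacelikeness, follows in the same way. Only \eqref{E:lip} needs attention, since $(x,z',p,r)$ may fail to be spacelike when $z'$ is far from $z$. For $J_0$ this is avoided by making $M_2$ a coordinate slice, as in \cite[Remark 2.4]{cg:general}, so that $p$ is small. For $J$ only small $|z'-z|$ are needed, since $u,\tilde u\in V$ and $P_\La u=P_\La\tilde u$ imply $|u-\tilde u|\le2\La^{-1}\max_J|F|$.
\end{rem}

\section{Proof of Theorem \ref{T:main}}\label{S:flow}

Taking $d_0$-th roots of $F$ and $f$, we may assume $d_0=1$. Let $\Ph=\log F$ and $\tilde f=\log f$, where $f$ has been extended to a positive $C^5$ function over a neighbourhood of $\bar\Om$. The flow \eqref{E:flow} has the form
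\[
\frac{\partial u}{\partial t}=-s,\qquad s=\Ph-\tilde f=G(x,u,Du,D^2u).
\]
On the admissible jets $G$ is of class $C^5$, $-G_r$ is positive definite, and $G$ is concave in $r$ by \eqref{E:K} and \eqref{E:graph}.

We use two standard facts about such equations, see \cite[Section 5.5]{kr}, \cite[Chapters IV and XIV]{lieb} and \cite[Chapter 2]{cg:cp}. First, there is an admissible solution on a maximal interval $[0,T^*)$, of parabolic H\"older class $C^{6+\al,3+\al/2}$ on compact subintervals. Secondly, if its jets stay in a compact set of admissible jets, then the estimates of Krylov and Schauder bound $u(t)$ uniformly in $C^{6,\al}(\so)$, and $T^*=\infty$.

Differentiating $s$ with respect to $t$ gives the linear parabolic equation
\[
\frac{\partial s}{\partial t}=-G_{r_{ij}}D_{ij}s-G_{p_i}D_is-G_zs.
\]
We have $s(0)\ge0$, and we may assume that $M_2$ is not already a solution. By the strong maximum principle $s>0$ for $t>0$, so $u$ decreases. At a first contact with $M_1$, \eqref{E:mono} would give $F[u]\le F[u_1]\le f[u]$, that is, $s\le0$. Hence
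\begin{equation}\label{E:C0}
u_1<u<u_2\quad\text{and}\quad F>f\qquad\text{for }0<t<T^*.
\end{equation}

Lemmas~\ref{L:C1} and~\ref{L:C2} below bound $|Du|$ and the $\ka_i$ from above. Since $F\ge f\ge c>0$ and $F$ vanishes on $\partial\Ga_+$, the $\ka_i$ stay in a compact subset of $\Ga_+$. Thus $T^*=\infty$ and $u(t)$ is bounded in $C^{6,\al}$. Being monotone, it converges in $C^2$ to an admissible $u_\infty\in C^{6,\al}(\so)$ with graph in $\bar\Om$. Then $s$ converges as well, and its limit is zero because
\[
\int_0^\infty s\,dt\le u_2-u_1.
\]
So $\graph u_\infty$ solves \eqref{E:main}.

\medskip
We are left with the two estimates. In a normal Gaussian coordinate system $\eta=\partial/\partial x^0$ is the gradient of $x^0$, has unit length, and satisfies $\bar\nabla_\eta\eta=0$. On a graph we put $\theta=\spd\eta\nu=v^{-1}$, and we write $\eta^\top=\eta-\theta\nu=\eta^kx_k$ for the tangential part of $\eta$. From now on indices denote covariant derivatives in the induced metric. The Weingarten equation gives
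\begin{equation}\label{E:theta}
\theta_i=h_{ik}\eta^k+\spd{\bar\nabla_{x_i}\eta}{\nu}.
\end{equation}

\begin{lem}\label{L:C1}
The quantity $v$ is uniformly bounded on all convex graphs in $\bar\Om$.
\end{lem}

\begin{proof}
Let $\beta>0$ be a bound for $|\bar\nabla\eta|$ in $\bar\Om$. From \eqref{E:theta}, convexity and $\bar\nabla_\eta\eta=0$ we obtain
\[
\eta^k\theta_k\ge-\theta\spd{\bar\nabla_\nu\eta}{\nu}\ge-\beta\theta.
\]
At a minimum of $\log\theta+2\beta x^0$, differentiation along $\eta^\top$ therefore gives $0\ge-\beta+2\beta(1-\theta^2)$, that is, $\theta^2\ge\frac12$. Since $x^0$ is bounded in $\bar\Om$, the lemma follows.
\end{proof}

\begin{lem}\label{L:C2}
The principal curvatures are uniformly bounded along the flow \eqref{E:flow}.
\end{lem}

\begin{proof}
After a tangential reparametrization the flow becomes $\dot x=-\theta s\nu$. The formulas for a normal variation, see for example \cite[Section 3]{cg:survey}, are
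\begin{equation}\label{E:var}
\dot\nu=\nabla(\theta s),\qquad
\dot h_i^j=(\theta s)_i^{\;j}+\theta s\{h_i^kh_k^j+\bar R(\nu,x_i,\nu,x_k)g^{kj}\}.
\end{equation}
Let $\ka$ be the largest principal curvature, and put
\[
w=\log\ka+\la v+\mu\chi
\]
with constants $\la,\mu\ge1$ to be chosen. Let $t_1<T^*$, and consider a point where $w$ attains its maximum over $0\le t\le t_1$. As $v$ and $\chi$ are bounded, it suffices to bound $\ka$ at this point independently of $t_1$. We may assume that $t>0$ and $\ka\ge\la+\mu$ there.

Choose normal coordinates at this point with $h_{ij}=\ka_i\delta_{ij}$ and $\ka_n=\ka$. Replace $\ka$ in $w$ by $\zeta=h_{nn}/g_{nn}\le\ka$. Then $w$ still has a maximum at the point, and there $\dot\zeta=\dot h_n^n$, $\zeta_i=h_{nn;i}$ and $\zeta_{ii}=h_{nn;ii}$. All that follows is evaluated at this point. The constants $c$, and those implied by $O(\cdot)$, do not depend on $\la$, $\mu$, $t_1$.

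Let $a_i=\partial\Ph/\partial\ka_i>0$ and $A=\sum_ia_i$. Homogeneity, \eqref{E:K}, \eqref{E:C0} and the inequality $F\le F(1,\dots,1)\ka$ yield
\begin{equation}\label{E:struct}
\sum_ia_i\ka_i=1,\qquad\sum_ia_i\ka_i^2\ge\epsilon_0\ka,\qquad0\le s\le\log\ka+c.
\end{equation}
The Codazzi equation, and the commutation formula that follows from it with the Ricci identity and the Gau\ss{} equation, give
\begin{equation}\label{E:comm}
\begin{aligned}
h_{ij;k}&=h_{ik;j}+O(1),\\
h_{ii;nn}&=h_{nn;ii}+\ka\ka_i(\ka_i-\ka)+O(\ka)\le h_{nn;ii}+c\ka.
\end{aligned}
\end{equation}
Let $b^k$ be the derivative of $\tilde f$ with respect to $\nu$ in the direction $x_k$. From \eqref{E:theta}, the chain rule and the Codazzi equation we get, with no summation over $i$,
\begin{align}
\theta_i&=\ka_i\eta^i+O(1),&\theta_{ii}&=\eta^kh_{ii;k}-\theta\ka_i^2+O(1+\ka_i),\label{E:dtheta}\\
\tilde f_i&=\ka_ib^i+O(1),&\tilde f_{nn}&=b^kh_{nn;k}+O(\ka^2).\label{E:df}
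\end{align}
The operator
\[
L\varphi=v(\dot\varphi-s\eta^k\varphi_k)-\sum_ia_i\varphi_{ii}+b^k\varphi_k
\]
satisfies $Lw\ge0$. We apply it to the three terms of $w$.

\step{The term $\chi$.} We have $\dot\chi=O(s)$ and $\chi_{ii}=\bar\nabla^2\chi(x_i,x_i)-\ka_i\spd{\bar\nabla\chi}{\nu}$. By strict convexity there is a constant $c_0>0$ with
\begin{equation}\label{E:Lchi}
L\chi\le-c_0A+c(1+s).
\end{equation}

\step{The term $v$.} By \eqref{E:var}, $\dot\theta=\theta\eta^ks_k+s\eta^k\theta_k+O(s)$, where $s_k=\sum_ia_ih_{ii;k}-\tilde f_k$. Hence, by \eqref{E:dtheta} and \eqref{E:df},
\[
L\theta=\eta^ks_k-\sum_ia_i\theta_{ii}+b^k\theta_k+O(s)=\theta\sum_ia_i\ka_i^2+O(1+A+s).
\]
Since $v=\theta^{-1}\ge1$, it follows that
\begin{equation}\label{E:Lv}
Lv=-v^2L\theta-2v^3\sum_ia_i\theta_i^2\le-\epsilon_0\ka-2v^3a_n\theta_n^2+c(1+A+s).
\end{equation}

\step{The term $\log\zeta$.} Here the choice of the flow enters. By \eqref{E:var} and \eqref{E:dtheta} the terms of order $s\ka^2$ cancel:
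\begin{align*}
\dot\zeta&=\theta s_{nn}+2\theta_ns_n+s(\theta_{nn}+\theta\ka^2)+O(s)\\
&=\theta s_{nn}+2\theta_ns_n+s\eta^k\zeta_k+O(s\ka).
\end{align*}
We have $\theta_n=O(\ka)$ and $s_n=\sum_ia_ih_{ii;n}+O(\ka)$. Moreover, by \eqref{E:K}, \eqref{E:comm} and \eqref{E:df},
\begin{align*}
s_{nn}&=\sum_ia_ih_{ii;nn}+\Ph^{ij,kl}h_{ij;n}h_{kl;n}-\tilde f_{nn}\\
&\le\sum_ia_i\zeta_{ii}-\sum_{i,j}a_i\ka_j^{-1}h_{ij;n}^2-b^k\zeta_k+c\ka(\ka+A).
\end{align*}
In the double sum we keep only the terms with $j=n$ and those with $i=j<n$. Put $q_i=\ka^{-1}h_{nn;i}$. Then $L\log\zeta=\ka^{-1}L\zeta+\sum_ia_iq_i^2$, and so
\begin{equation}\label{E:third}
\begin{aligned}
L\log\zeta\le{}&\sum_ia_i\bigl(q_i^2-\ka^{-2}h_{in;n}^2\bigr)
+\ka^{-1}\sum_{i<n}a_i\bigl(2v\theta_nh_{ii;n}-\ka_i^{-1}h_{ii;n}^2\bigr)\\
&+2va_n\theta_nq_n+c(\ka+A+s).
\end{aligned}
\end{equation}
The relation $w_i=0$ means
\[
q_i=\la v^2\theta_i-\mu\chi_i,\qquad\text{whence}\quad|q_i|\le c(\la+\mu)(1+\ka_i)\le c\ka(1+\ka_i).
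\]
By the Codazzi equation, the first term on the right of \eqref{E:third} is at most $c\ka^{-1}\sum_ia_i|q_i|\le c(1+A)$. Completing the square bounds the second by $\ka^{-1}v^2\theta_n^2\sum_ia_i\ka_i\le c\ka$. The third is at most $2\la v^3a_n\theta_n^2+c\mu$, since $a_n|\theta_n|\le ca_n\ka\le c$. Thus
\begin{equation}\label{E:Lzeta}
L\log\zeta\le2\la v^3a_n\theta_n^2+c(\ka+A+s+\mu).
\end{equation}

\step{Conclusion.} When \eqref{E:Lchi}, \eqref{E:Lv} and \eqref{E:Lzeta} are combined, the terms containing $\theta_n^2$ cancel, and we are left with
\[
0\le Lw\le(c-\la\epsilon_0)\ka+(c+c\la-\mu c_0)A+c(\la+\mu)(1+s).
\]
Choose $\la$ with $\la\epsilon_0\ge c+1$, and then $\mu$ with $\mu c_0\ge c+c\la$. In view of \eqref{E:struct} we obtain
\[
\ka\le c(\la+\mu)(1+\log\ka),
\]
which bounds $\ka$. This proves the lemma, and with it Theorem~\ref{T:main}.
\end{proof}

\begin{thebibliography}{99}

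\bibitem{bis} P. Bryan, M. N. Ivaki and J. Scheuer, \emph{Parabolic approaches to curvature equations}, arXiv:2003.14384.

\bibitem{cg:lorentz} C. Gerhardt, \emph{Hypersurfaces of prescribed curvature in Lorentzian manifolds}, Indiana Univ. Math. J. \textbf{49} (2000), 1125--1153.

\bibitem{cg:closed} C. Gerhardt, \emph{Closed Weingarten hypersurfaces in semi-Riemannian manifolds}, arXiv:math/0207053.

\bibitem{cg:cp} C. Gerhardt, \emph{Curvature Problems}, Series in Geometry and Topology, vol.~39, International Press, 2006.

\bibitem{cg:survey} C. Gerhardt, \emph{Curvature flows in semi-Riemannian manifolds}, arXiv:0704.0236.

\bibitem{cg:est} C. Gerhardt, \emph{Curvature estimates for Weingarten hypersurfaces in Riemannian manifolds}, arXiv:0704.1021.

\bibitem{cg:general} C. Gerhardt, \emph{A general existence proof for non-linear elliptic equations in semi-Riemannian spaces}, arXiv:0709.3123.

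\bibitem{gt} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{gd} A. Granas and J. Dugundji, \emph{Fixed Point Theory}, Springer, 2003.

\bibitem{kr} N. V. Krylov, \emph{Nonlinear Elliptic and Parabolic Equations of the Second Order}, Reidel, 1987.

\bibitem{li} Y. Y. Li, \emph{Degree theory for second order nonlinear elliptic operators and its applications}, Comm. Partial Differential Equations \textbf{14} (1989), 1541--1578.

\bibitem{lo} Y. Y. Li and V. I. Oliker, \emph{Starshaped compact hypersurfaces with prescribed $m$-th mean curvature in elliptic space}, J. Partial Differential Equations \textbf{15} (2002), no.~3, 68--80.

\bibitem{lieb} G. M. Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.

\bibitem{sat} D. H. Sattinger, \emph{Monotone methods in nonlinear elliptic and parabolic boundary value problems}, Indiana Univ. Math. J. \textbf{21} (1972), 979--1000.

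\bibitem{ss} O. C. Schn\"urer and K. Smoczyk, \emph{Neumann and second boundary value problems for Hessian and Gau\ss{} curvature flows}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{20} (2003), 1043--1073.

\end{thebibliography}

\end{document}
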